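\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GP}{\mathcal{G}^P}
\newcommand{\QGP}{{}^Q\mathcal{G}^P}
\newcommand{\QOP}{{}^Q\mathcal{O}^P}
\newcommand{\QWP}{{}^QW^P}
\newcommand{\QAP}{{}^Q\!A^P}
\newcommand{\CP}{\textup{(C$_P$)}}
\newcommand{\hh}{\mathtt{h}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A short proof of the double moment graph theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

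\begin{abstract}
We give a short proof of the theorem of Devyatov, Lanini and Zainoulline which computes the Weyl group invariants in the equivariant oriented cohomology of a product of two flag varieties from a double moment graph. It rests on the triangularity of Schubert classes and on induction from a Borel subgroup. Demazure algebras and the K\"unneth formula are not needed, and the moment graph description of a single flag variety is proved along the way. We also show that the original statement lacks a coprimality hypothesis, and we determine the exact one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the work of Goresky, Kottwitz and MacPherson \cite{GKM}, an equivariant cohomology class on a suitable variety with a torus action is the same thing as a function on the fixed points which satisfies one congruence for each invariant curve. The points and curves form the \emph{moment graph}, and Braden and MacPherson \cite{BMP} read such functions as global sections of a sheaf on it. For flag varieties this picture goes back to Kostant and Kumar \cite{KK86,KK90}. It was carried over to generalized cohomology theories by Harada, Henriques and Holm \cite{HHH} in topology, and by Calm\`es, Zainoulline and Zhong \cite{CZZ1,CZZ2} in algebraic geometry.

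Consider now a split semisimple group $G$ in characteristic zero, with maximal torus $T$, Borel subgroup $B$, Weyl group $W$ and standard parabolic subgroups $P$ and $Q$. Let $\hh$ be an oriented cohomology theory. Devyatov, Lanini and Zainoulline attach to these data a \emph{double moment graph} $\QGP$ with a structure sheaf $\QOP$. Their main theorem \cite[Theorem~6.8]{DLZ} identifies the ring $\hh_T(G/Q\times G/P)^W$ with
\begin{itemize}
\item[(A)] the ring of $W_Q$-invariant functions on $W/W_P$ which satisfy the congruences of the moment graph of $G/P$;
\item[(B)] a ring $\QAP$ of functions on $W_Q\backslash W/W_P$, which lies in $\Gamma(\QOP)$ and equals it when the graph $\QGP$ is closed.
\end{itemize}
Their proof converts invariant classes into homomorphisms of modules over the formal affine Demazure algebra, by means of the K\"unneth isomorphism of \cite{NPSZ} and the algebraic model of \cite{CZZ2}. It computes these homomorphisms using the cyclicity theorem and the two commuting actions of \cite{LZZ}. It then quotes the moment graph description of $\hh_T(G/P)$.

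In this note we prove the theorem (Theorem~\ref{thm:main}) without any of these results. The idea is to restrict to the fibre $\{eQ\}\times G/P$. A class $b$ on this fibre extends, by induction from $B$ to $G$, to an invariant class on $G/B\times G/P$ whose restriction over $wB$ is $wb$. If $b$ is $W_Q$-invariant, the values of the extension at the fixed points depend only on $wW_Q$, and this makes it descend to $G/Q\times G/P$. One triangularity statement (Lemma~\ref{lem:lead}) gives both this descent and the description of $\hh_T(G/P)$. The rest is the observation that $W_Q$ permutes the congruences satisfied by an invariant function.

One correction to the statement is unavoidable. In \cite{DLZ} it is only assumed that the Chern classes $x_\al\in S=\hh_T(pt)$ of the roots are not zero divisors. In this generality the theorem is false: for $G=Sp_4$, $P=Q=B$ and integral Chow groups, the rings in (A) and (B) are not isomorphic to the cohomology ring (Example~\ref{ex:sp}). We therefore add the following condition, in which $\al$ runs over the positive roots outside the Levi subgroup of $P$:
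\begin{equation}\tag{C$_P$}
\bigcap_{\al\in\Sigma^+\setminus\Sigma_P}x_\al S=\Big(\prod_{\al\in\Sigma^+\setminus\Sigma_P}x_\al\Big)S.
\end{equation}
It is necessary and sufficient for restriction to give (A) and (B) for all $Q$. It is also equivalent to the description of $\hh_T(G/P)$ quoted in \cite{DLZ}, so every case reached by the original argument is covered. It always holds for algebraic cobordism, for $K$-theory and with rational coefficients. The comparison of the two rings with each other and with $\Gamma(\QOP)$ does not require it.

The triangularity argument is classical. Its form for generalized cohomology, with the coprimality assumption, is in \cite[\S\S2--3]{HHH}. Induction from $B$ is a standard tool as well, see \cite{Br,HML}. Lemma~\ref{lem:desc} is a version of \cite[Theorem~9.1]{CZZ2}, which is proved there through Demazure algebras, and Proposition~\ref{prop:fibre} is \cite[Proposition~3.9]{DLZ} with a different proof. The idea of moving congruences by $W_Q$ comes from \cite{DLZ}. The failure of the integral moment graph description in type $C$ is known, see \cite[Remark~2.6]{Ka}.

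Section~\ref{sec:prel} collects the general facts on equivariant cohomology that we use. In section~\ref{sec:coh} we compute the cohomology of $G/P$ and the invariants for the product. Section~\ref{sec:graphs} recalls the graphs, and section~\ref{sec:sections} contains the theorem and its proof. Section~\ref{sec:coprime}, on which the proof does not depend, discusses condition \CP.

\section{Preliminaries}\label{sec:prel}

\paragraph{\it Roots and cosets.}
Throughout, $G\supset B\supset T$ are a split semisimple group over a field of characteristic $0$, a Borel subgroup and a split maximal torus. We write $\Sigma\supset\Sigma^+\supset\Theta$ for the roots, the roots of $B$ and the simple roots. For a parabolic subgroup $P\supseteq B$ the symbols $\Sigma_P$, $\Sigma_P^+$, $\Theta_P$, $W_P$ refer to its Levi subgroup. We identify $W/W_P$ with the set of $T$-fixed points of $G/P$ and with the set $W^P$ of shortest coset representatives. The base point is denoted by $e$.

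\medskip

\paragraph{\it Equivariant cohomology.}
Let $\hh$ be an oriented cohomology theory \cite{LM} with the localization sequence, and put $R=\hh(pt)$. As in \cite{HML}, for a smooth variety $X$ with an action of a linear algebraic group $H$ one sets
\[
\hh_H(X)=\varprojlim_i\hh(X\times^HU_i),
\]
where the $U_i$ are open subsets of representations on which $H$ acts freely and whose complements have growing codimension. Each character $\la\in T^*$ has a first Chern class $x_\la\in S=\hh_T(pt)$. The formal group law gives $x_0=0$ and
\begin{equation}\label{eq:fgl}
x_{\la+\mu}\equiv x_\la \pmod{x_\mu},\qquad\text{hence}\quad x_{-\la}S=x_\la S.
\end{equation}
We always assume that $S$ is \emph{$\Sigma$-regular}: no $x_\al$, $\al\in\Sigma$, is a zero divisor. The pull-back of $a\in\hh_T(X)$ to a fixed point $p$ is written $a(p)\in S$.

Sections~\ref{sec:coh}--\ref{sec:sections} use only the properties of $\hh_T$ listed in this section. They hold equally for the uncompleted equivariant Chow ring and $K$-theory, which are also allowed in \cite{DLZ}.

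\medskip

\paragraph{\it The Weyl group action and induction.}
If $X$ is a $G$-variety, the normalizer of $T$ acts on each $X\times^TU_i$. Thus $W$ acts on $\hh_T(X)$ by ring automorphisms, fixing the image of $\hh_G(X)$. One has $w(x_\la)=x_{w\la}$ and
\begin{equation}\label{eq:act}
(wa)(p)=w\big(a(w^{-1}p)\big),\qquad p\in X^T.
\end{equation}
We let $W$ act on all functions $X^T\to S$ by the same formula.

\begin{lem}\label{lem:ind}
Let $Y$ be a smooth projective $G$-variety. Every class in $\hh_T(Y)$ is the restriction to $\{e\}\times Y$ of a class in $\hh_T(G/B\times Y)^W$.
\end{lem}

\begin{proof}
We have $(G/B\times Y)\times^GU_i=Y\times^BU_i$. So the composite
\[
\hh_G(G/B\times Y)\to\hh_T(G/B\times Y)^W\to\hh_T(\{e\}\times Y)
\]
is the limit of the pull-backs along the maps $Y\times^TU_i\to Y\times^BU_i$. These maps have fibre $B/T$ and are towers of torsors under line bundles. By homotopy invariance the composite is bijective.
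\end{proof}

\paragraph{\it Schubert classes.}
We call a smooth projective $T$-variety $X$ \emph{paved} if
\begin{itemize}
\item $X^T$ is finite and all tangent weights at the fixed points are roots;
\item $X$ is a disjoint union of locally closed $T$-stable cells $C_p$, $p\in X^T$, where $C_p$ is equivariantly isomorphic to a representation of $T$ with origin $p$;
\item the boundary of each cell is a union of cells.
\end{itemize}
We need three examples: $G/P$ with its $B$-orbits, $G/Q\times G/P$ with its $B\times B$-orbits, and a line $\mathbb{P}^1=\mathbb{A}^1\sqcup pt$ on which $T$ acts through a root.

Let $d(p)$ be the codimension of $C_p$. Let $\ep_p$ be the product of the $x_\la$ over the weights $\la$ of the normal space to $C_p$ at $p$, counted with multiplicity. It is not a zero divisor. Let $\xi_p\in\hh_T(X)$ be the push-forward of $1$ from an equivariant resolution of $\overline{C_p}$ which is an isomorphism over $C_p$. This class vanishes off $\overline{C_p}$, and near $p$ it is the class of the smooth subvariety $C_p$. With the self-intersection formula this gives
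\begin{equation}\label{eq:tri}
\xi_p(p)=\ep_p,\qquad \xi_p(q)=0\quad\text{if }q\ne p\text{ and }d(q)\le d(p).
\end{equation}

The next fact is standard, cf.\ \cite[\S3]{NPSZ}. We recall how to check it before passing to the limit, since localization sequences need not remain exact in the limit \cite[\S10]{KR}.

\begin{lem}\label{lem:basis}
If $X$ is paved, the classes $\xi_p$ form an $S$-basis of $\hh_T(X)$.
\end{lem}

\begin{proof}
Choose the $U_i$ so that $U_i/T$ is a product of projective spaces. Each $C_p\times^TU_i$ is a vector bundle over $U_i/T$. By localization and homotopy invariance the $\xi_p$ therefore define a surjection $\bigoplus_p\hh(U_i/T)\to\hh(X\times^TU_i)$. The cohomology of a smooth projective cellular variety is a free $R$-module whose rank is the number of cells, see \cite[\S2]{VY}. Hence both sides are free of the same finite rank, and the surjection is bijective. Now take the limit.
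\end{proof}

\section{Cohomology of flag varieties and of their products}\label{sec:coh}

We first give a test for a module of functions on the fixed points to consist of cohomology classes. We then apply it to $G/P$ (Proposition~\ref{prop:gkm}) and to the product (Proposition~\ref{prop:fibre}).

\medskip

\paragraph{\it Leading points.}
Let $X$ be paved. A \emph{leading point} of a function $f\colon X^T\to S$ is a point of its support $\{p\mid f(p)\neq0\}$ at which $d$ is minimal.

\begin{lem}\label{lem:lead}
Restriction to the fixed points embeds $\hh_T(X)$ in $\Map(X^T,S)$. An $S$-submodule $M\subseteq\Map(X^T,S)$ containing $\hh_T(X)$ equals $\hh_T(X)$ if and only if $f(p)\in\ep_pS$ for every $f\in M$ and every leading point $p$ of $f$.
\end{lem}

\begin{proof}
Let $a=\sum c_p\xi_p$ be a non-zero class, and let $m$ be the least $d(p)$ with $c_p\ne0$. By \eqref{eq:tri} we have $a(p)=c_p\ep_p$ whenever $d(p)\le m$. Since no $\ep_p$ is a zero divisor, $a$ is a non-zero function, its leading points have $d(p)=m$, and $a(p)\in\ep_pS$ at these points. This proves the injectivity and the `only if' part.

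Conversely, let $M$ have the stated property and let $0\neq f\in M$. Subtract from $f$ the classes $(f(p)/\ep_p)\xi_p$ for all its leading points $p$. The result lies in $M$. By \eqref{eq:tri} it is zero, or the minimum of $d$ on its support has increased. After finitely many steps we reach zero, so $f\in\hh_T(X)$.
\end{proof}

From now on we regard classes as functions. This is compatible with products and pull-backs and, by \eqref{eq:act}, with the action of $W$.

\medskip

\paragraph{\it A single flag variety.}
Put
\[
R_{W_P}=\{b\colon W/W_P\to S\mid b(v)-b(s_\al v)\in x_\al S\text{ for all }v\text{ and all }\al\in\Sigma^+\}.
\]

\begin{prop}\label{prop:gkm}
We have $\hh_T(G/P)\subseteq R_{W_P}$, with equality if and only if \CP\ holds.
\end{prop}

\begin{proof}
If $v\neq s_\al v$, these are the fixed points of a $T$-stable curve $\mathbb{P}^1\subseteq G/P$ with tangent weights $\pm\al$. Pave it with $\{v\}$ as the closed cell. For $b\in\hh_T(G/P)$, the restriction of $b-b(s_\al v)\cdot1$ to this curve is zero or has leading point $v$. Lemma~\ref{lem:lead} gives $b(v)-b(s_\al v)\in x_\al S$, which is the inclusion.

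Put $N_v=v(\Sigma^+\setminus\Sigma_P)$. The tangent weights at $v$ are the $-\al$ with $\al\in N_v$, and those normal to $C_v$ are the $-\al$ with $\al\in N_v\cap\Sigma^+$. For the latter roots $s_\al v>v$ in the Bruhat order on $W/W_P$, so $d(s_\al v)<d(v)$.

Assume \CP, and let $v$ be a leading point of $b\in R_{W_P}$. For $\al\in N_v\cap\Sigma^+$ we get $b(s_\al v)=0$, so $x_\al$ divides $b(v)$. Let $y$ be the product of the $x_\al$ over the remaining $\al\in N_v$. Then $yb(v)$ is divisible by every $x_\al$, $\al\in N_v$. By \CP, transported by the automorphism $v$ of $S$, it is divisible by their product, that is, by $y\ep_v$. Cancelling $y$ gives $b(v)\in\ep_vS$, and Lemma~\ref{lem:lead} gives the equality.

Conversely, assume the equality, and let $c\ne0$ be divisible by every $x_\al$, $\al\in N_e$. The function equal to $c$ at $e$ and to $0$ elsewhere lies in $R_{W_P}$. By Lemma~\ref{lem:lead} we have $c\in\ep_eS$, which is \CP.
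\end{proof}

\begin{cor}\label{cor:refl}
For all $c\in S$ and $\al\in\Sigma^+$ we have $c-s_\al(c)\in x_\al S$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:ind} for $Y=pt$ gives an invariant class on $G/B$ with value $c$ at $e$, hence with value $s_\al(c)$ at $s_\al$. This class lies in $R_{W_B}$.
\end{proof}

\paragraph{\it The product.}
Let $\pi$ be the projection from $\widetilde X=G/B\times G/P$ to $X=G/Q\times G/P$. Condition \CP\ is not used in the rest of this section.

\begin{lem}\label{lem:desc}
A function $f\colon X^T\to S$ lies in $\hh_T(X)$ if $f\circ\pi$ lies in $\hh_T(\widetilde X)$.
\end{lem}

\begin{proof}
The map $\pi$ is smooth and $B\times B$-equivariant, with irreducible fibres. So $\pi^{-1}(C_p)$ is irreducible of codimension $d(p)$, and it is the union of the cells $C_q$ with $\pi(q)=p$. Hence $d(q)\ge d(\pi(q))$ for all $q$. One of these cells, say $C_{\tilde p}$, is open in $\pi^{-1}(C_p)$. Its normal bundle is the pull-back of that of $C_p$, so $d(\tilde p)=d(p)$ and $\ep_{\tilde p}=\ep_p$.

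Consequently, if $p$ is a leading point of $f$, then $\tilde p$ is a leading point of $f\circ\pi$, and Lemma~\ref{lem:lead} for $\widetilde X$ gives $f(p)\in\ep_pS$. Now apply Lemma~\ref{lem:lead} for $X$ to the module $M=\{f\mid f\circ\pi\in\hh_T(\widetilde X)\}$, which contains $\hh_T(X)$.
\end{proof}

\begin{prop}\label{prop:fibre}
Restriction to the fibre $\{e\}\times G/P$ is a ring isomorphism
\[
\hh_T(G/Q\times G/P)^W\stackrel{\simeq}\longrightarrow\hh_T(G/P)^{W_Q}.
\]
\end{prop}

\begin{proof}
If an invariant class $a$ restricts to $b$, then by \eqref{eq:act}
\begin{equation}\label{eq:ext}
a(wW_Q,v)=(wb)(v)\qquad\text{for all }w\in W,\ v\in W/W_P.
\end{equation}
So $b$ is $W_Q$-invariant and determines $a$.

Conversely, given $b\in\hh_T(G/P)^{W_Q}$, formula \eqref{eq:ext} defines a $W$-invariant function $a$ on $X^T$ extending $b$. By Lemma~\ref{lem:ind}, $b$ also extends to an invariant class $\tilde a$ on $\widetilde X$. Formula \eqref{eq:ext} with $B$ in place of $Q$ shows that $\tilde a=a\circ\pi$. Hence $a\in\hh_T(X)$ by Lemma~\ref{lem:desc}.
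\end{proof}

\section{Parabolic and double moment graphs}\label{sec:graphs}

We recall the definitions of \cite[\S4]{DLZ}. Let $\QWP\subseteq W^P$ be the set of shortest representatives of the double cosets $W_Q\backslash W/W_P$. It contains one point of each $W_Q$-orbit in $W/W_P$. For $v\in W^P$ let $W_v$ be the group generated by the $s_\al$ with $\al\in\Theta_v=\Theta_Q\cap v(\Sigma_P^+)$. It lies in $W_Q$ and fixes the coset $vW_P$.

\begin{dfn}
The \emph{parabolic moment graph} $\GP$ has vertex set $W/W_P$. Whenever $\al\in\Sigma^+$ and $v\ne s_\al v$, these two vertices are joined by an edge labelled $\al$.
\end{dfn}

The edges are usually oriented by the Bruhat order, but we ignore this orientation. Then $W$ acts on $\GP$, and $w$ takes an edge labelled $\al$ to an edge labelled $\pm w\al$.

\begin{dfn}
A \emph{double moment graph} $\QGP$ has vertex set $\QWP$. There is an edge $u\to u'$ if $u\ne u'$ and some $\al\in\Sigma^+$ satisfies $u<s_\al u$ and $s_\al u\in W_Qu'W_P$. One such $\al$ is chosen as the label. We call the edge of $\GP$ which joins $uW_P$ to $s_\al uW_P$ the \emph{lift} of $u\to u'$.

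The graph $\QGP$ is \emph{closed} if every edge of $\GP$ either is a $W_Q$-translate of a lift or has both ends in one $W_Q$-orbit.
\end{dfn}

The last condition spells out \cite[Definition~4.12]{DLZ}, which asks that the $W_Q$-closure of $\QGP$ be all of $\GP$. We need two facts about the orbits. Following \cite{St,DLZ}, we obtain them by viewing cosets as vectors.

\begin{lem}\label{lem:orb}
{\rm(a)} For $u\in\QWP$, the stabilizer of $uW_P$ in $W_Q$ is $W_u$.

{\rm(b)} If an edge of $\GP$ labelled $\al$ has both ends in one $W_Q$-orbit, then $s_\al\in W_Q$.
\end{lem}

\begin{proof}
In a finite reflection group, the stabilizer of a dominant vector is generated by the simple reflections which fix it \cite[Theorem~1.12]{Hu}. Let $\theta$ be the sum of the fundamental weights of the roots in $\Theta\setminus\Theta_P$. Its stabilizer is $W_P$, so $v\mapsto v\theta$ identifies $W/W_P$ with $W\theta$.

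(a) For $\al\in\Theta_Q$ the minimality of $u$ gives $u^{-1}\al\in\Sigma^+$. So $(u\theta,\al)=(\theta,u^{-1}\al)\ge0$, with equality exactly when $\al\in\Theta_u$. Apply the quoted fact to $W_Q$ and $u\theta$.

(b) Suppose that $s_\al\mu=w\mu\ne\mu$, where $\mu\in W\theta$ and $w\in W_Q$. Then $\mu-s_\al\mu$ is a non-zero multiple of $\al$, while $\mu-w\mu$ lies in the span of $\Theta_Q$. Hence $\al\in\Sigma_Q$.
\end{proof}

\section{Global sections of the double structure sheaf}\label{sec:sections}

The structure sheaf $\QOP$ of \cite[Example~6.5]{DLZ} assigns $S^{W_u}$ to a vertex $u$ of $\QGP$, and $S/x_\al S$ to an edge $u\to u'$ labelled $\al$. Choose $w\in W_Q$ with $s_\al u\in wu'W_P$. The maps from $S^{W_u}$ and from $S^{W_{u'}}$ to $S/x_\al S$ are induced by the identity and by $w$ respectively. By Lemma~\ref{lem:orb}(a) the second map does not depend on the choice of $w$. The global sections are therefore
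\[
\Gamma(\QOP)=\Big\{(c_u)\in\bigoplus_{u\in\QWP}S^{W_u}\ \Big|\ c_u-w(c_{u'})\in x_\al S\text{ for each edge }u\to u'\Big\},
\]
where $\al$ and $w$ are attached to the edge as above.

\begin{thm}[cf.\ {\cite[Theorem~6.8]{DLZ}}]\label{thm:main}
Let $G$ and $\hh$ be as in section~\ref{sec:prel}, with $S=\hh_T(pt)$ being $\Sigma$-regular. Let $P$ and $Q$ be standard parabolic subgroups, and let $\QGP$ be a double moment graph with any choice of labels.

If \CP\ holds, evaluation at the fixed points $(e,v)$ identifies $\hh_T(G/Q\times G/P)^W$ with each of the following rings, multiplied coordinate-wise:
\begin{equation}\tag{A}
{}^{W_Q}R_{W_P}=\left\{(b_v)\in\bigoplus_{v\in W^P}S^{W_v}\ \middle|\
\begin{array}{rl}
{\rm(i)}& b_v-b_{s_\be v}\in x_\be S\text{ for }\be\in\Sigma^+\\
{\rm(ii)}& b_{s_\al v}=s_\al(b_v)\text{ for }s_\al\in W_Q
\end{array}\right\},
\end{equation}
\begin{equation}\tag{B}
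\QAP=\left\{(c_u)\in\bigoplus_{u\in\QWP}S^{W_u}\ \middle|\
\begin{array}{c}
c_u-w(c_{u'})\in x_\al S\text{ whenever}\\
\al\in\Sigma^+,\ w\in W_Q,\ u\in s_\al wu'W_P
\end{array}\right\}.
\end{equation}
If \CP\ fails, then for $Q=B$ this evaluation is not surjective.

Whether or not \CP\ holds, the rings {\rm(A)} and {\rm(B)} are isomorphic, and we have $\QAP\subseteq\Gamma(\QOP)$, with equality if $\QGP$ is closed.
\end{thm}

\begin{proof}
(A) Condition (ii) says that the function $b\colon v\mapsto b_v$ is $W_Q$-invariant. It forces $b_v\in S^{W_v}$, because $W_v\subseteq W_Q$ fixes the vertex $v$. Thus ${}^{W_Q}R_{W_P}$ is the ring of $W_Q$-invariants in $R_{W_P}$. Propositions~\ref{prop:fibre} and~\ref{prop:gkm} now give the isomorphism with (A), and also the necessity of \CP\ when $Q=B$.

(B) We no longer assume \CP. By Lemma~\ref{lem:orb}(a), the formula
\[
b(wu)=w(c_u),\qquad w\in W_Q,\ u\in\QWP,
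\]
identifies the ring $\bigoplus_uS^{W_u}$ with the ring of all $W_Q$-invariant functions $W/W_P\to S$. Fix a tuple $c$ and the corresponding function $b$. Call the edge of $\GP$ joining $v$ and $s_\al v$ \emph{good} if $b(v)-b(s_\al v)\in x_\al S$. Applying $w\in W_Q$ turns this relation into $b(wv)-b(ws_\al v)\in x_{w\al}S=x_{-w\al}S$. So $W_Q$ permutes the good edges.

The condition $u\in s_\al wu'W_P$ means that $s_\al u=wu'$ in $W/W_P$. For any $u$ and $\al$ it holds for some $w$ and $u'$, and then $c_u-w(c_{u'})=b(u)-b(s_\al u)$. Therefore
\begin{itemize}
\item $b\in{}^{W_Q}R_{W_P}$ if and only if all edges are good;
\item $c\in\QAP$ if and only if all edges with an end in $\QWP$ are good;
\item $c\in\Gamma(\QOP)$ if and only if all lifts are good.
\end{itemize}
Every edge has a $W_Q$-translate with an end in $\QWP$, so the first two conditions are equivalent. This identifies (A) with (B). Every lift has an end in $\QWP$, so $\QAP\subseteq\Gamma(\QOP)$.

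Finally, suppose that the ends $v$ and $s_\al v$ of an edge lie in one $W_Q$-orbit. Then $s_\al\in W_Q$ by Lemma~\ref{lem:orb}(b), so $b(s_\al v)=s_\al(b(v))$, and the edge is good by Corollary~\ref{cor:refl}. If $\QGP$ is closed, all other edges are translates of lifts. The third condition then implies the first, and $\QAP=\Gamma(\QOP)$.
\end{proof}

\section{The coprimality condition}\label{sec:coprime}

Condition \CP\ holds for every $P$ as soon as
\begin{equation}\label{eq:pair}
x_\be\text{ is not a zero divisor in }S/x_\al S\text{ for any distinct }\al,\be\in\Sigma^+,
\end{equation}
because one can then divide out the factors one at a time. Sufficient conditions for \eqref{eq:pair}, type by type, are listed in \cite[Lemma~2.7]{CZZ1}. For the uncompleted coefficient rings of Chow theory and $K$-theory, coprimality is a matter of unique factorization, see \cite[\S5]{HHH}. Here is a uniform criterion for the ring $S$ defined by the limit of section~\ref{sec:prel}. Recall that any basis $\om_1,\dots,\om_n$ of $T^*$ gives $S=R[[t_1,\dots,t_n]]$ with $t_i=x_{\om_i}$.

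\begin{lem}\label{lem:tors}
If the additive group $S/x_\al S$ is torsion-free for every root $\al$, then \eqref{eq:pair} holds.
\end{lem}

\begin{proof}
Choose the basis so that $\al=m\om_1$ with $m\ge1$. Then $S/x_\al S=D[[t_2,\dots,t_n]]$, where $D=R[[t_1]]/(x_\al)$ is torsion-free. Modulo $\Z\al$, the character $m\be$ equals a non-zero combination $\gamma$ of $\om_2,\dots,\om_n$. By \eqref{eq:fgl}, $x_\be$ divides $x_\gamma$ in $S/x_\al S$. The lowest term of $x_\gamma$ is a non-zero integral linear form in $t_2,\dots,t_n$. So $x_\gamma$ is not a zero divisor in $S/x_\al S$, and neither is $x_\be$.
\end{proof}

\begin{ex}
The ring $D$ above is torsion-free if $R$ is torsion-free and $x_\al$ is not a zero divisor in $(R/\ell R)[[t_1]]$ for any prime $\ell$. This is clear if $R\supseteq\Q$. It holds for $K$-theory and for algebraic cobordism, since there $R/\ell R$ is a domain and $x_\al$ specializes to $1-(1-t_1)^m\not\equiv0\pmod\ell$. In all these cases \CP\ holds for every $G$ and $P$. If $m=1$ for all roots, which excludes only the groups with a direct factor $Sp_{2r}$, $r\ge1$, then any torsion-free $R$ will do.
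\end{ex}

The last example shows that $\Sigma$-regularity alone does not give even an abstract isomorphism in Theorem~\ref{thm:main}. It builds on \cite[Remark~2.6]{Ka}.

\begin{ex}\label{ex:sp}
Take $G=Sp_4$, $P=Q=B$ and integral Chow groups. Then $S$ is $\Z[t_1,t_2]$ or its completion. It is a factorial domain, and it is $\Sigma$-regular. The positive roots are $2t_1$, $2t_2$ and $t_1\pm t_2$. Put $\delta=t_1t_2(t_1^2-t_2^2)$. The product of the positive roots is $4\delta$ and their least common multiple is $2\delta$.

By Proposition~\ref{prop:fibre} the ring of invariants is $\hh_T(G/B)$, while (A) and (B) are both equal to $R_{W_B}$. Let $A$ be one of these two subrings of $\Map(W,S)$. For $v\in W$ let $J_v\subset S$ be the ideal of values at $v$ of those functions in $A$ which vanish off $v$. For $A=R_{W_B}$ we have $J_v=2\delta S$ by definition. For $A=\hh_T(G/B)$ we have $J_v=4\delta S$: this follows from \eqref{eq:tri} and Lemma~\ref{lem:lead} when $v=e$, and from the action of $W$ in general.

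Let $\mathfrak p_v$ be the kernel of the surjection $A\to S$, $f\mapsto f(v)$. These prime ideals have zero intersection, and $\mathfrak p_v$ contains a non-zero function supported at any given $v'\neq v$. Hence they are the minimal primes of $A$, and $\Ann\mathfrak p_v$ consists of the functions in $A$ which vanish off $v$. Therefore
\[
A/(\mathfrak p_v+\Ann\mathfrak p_v)\simeq S/J_v.
\]
This quotient is reduced for every minimal prime of $R_{W_B}$, and for no minimal prime of $\hh_T(G/B)$. So the two rings are not isomorphic.
\end{ex}

\end{document}
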